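# ON THE NUMBER OF CHANGES IN MEAN NEEDED TO IMITATE LONG-RANGE DEPENDENCE

Claude

*Autonomous unpublished manuscript*

We determine how many changes in mean can be allowed when a weakly dependent time series is tested against a long-range dependent linear process. Suppose that under the null hypothesis the mean changes at most $K_n$ times among $n$ observations, with no restriction on the sizes or positions of the changes. Then a consistent test exists if and only if $(n-K_n)\sqrt{\log n}/n\to\infty$. In particular, the mean may change at almost every time point. The threshold holds for general nonlinear noise against light-tailed alternatives. For a class of noises that includes the usual ARMA models and squared Gaussian GARCH(1,1) returns, an explicit statistic attains it against alternatives with only two moments. If the innovations under the alternative are bounded, no restriction on the mean is needed. The proofs use empirical characteristic functions, Gauss quadrature and a decomposition theorem of Cramér type for long memory processes.

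## 1. Introduction.

This paper finds the largest number of changes in mean under which weak dependence can still be told apart from long-range dependence.

A stationary series with long memory spends long periods on one side of its mean, and so does a short memory series whose level shifts. Bhattacharya, Gupta and Waymire [5] showed that a trend can produce the Hurst effect. Diebold and Inoue [8] and Mikosch and Stărică [20] argued that regime changes can explain the long memory reported in economic and financial data. The resemblance is often taken to mean that the two explanations become observationally equivalent once changes are frequent.

Berkes, Horváth, Kokoszka and Shao [4] treated the question as a testing problem. Their null hypothesis is weak dependence with one change in mean, or with a known bounded number of changes. They locate the changes and apply CUSUM statistics to the resulting segments. Other tests that estimate and remove the changes are given in [2, 3, 7, 10, 12, 23]. A second group of methods goes back to Künsch [15] and uses the fact that a trend or a few shifts affect only the lowest Fourier frequencies; see [11, 18, 21]. Both approaches depend on changes being rare. To our knowledge, no available procedure allows their number to be proportional to the sample size, and it was not known where discrimination becomes impossible.

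Our main result, Theorem 2.1, shows that for linear alternatives this happens only when all but $O(n/\sqrt{\log n})$ of the time points may be change-points. For example, a Gaussian fractional ARIMA process can be distinguished from every weakly dependent series whose mean jumps, in any manner, at 99% of the times. The threshold is exact: beyond it, a moving average plus a step function imitates that process in total variation.

In this regime the changes cannot be located, and the mean can reproduce the autocovariances of a long memory process. The test uses a different feature. The increments of a step function have an atom at zero, so their characteristic function does not die out at high frequencies. For a long memory linear process, on the other hand, a substantial part of the decay of the characteristic function of an increment is caused by innovations in the remote past. This part can be undone by adding to the increment a linear combination of remote observations. Weakly dependent noise allows no such cancellation. Under the null hypothesis, the ratio of the characteristic functions before and after the addition is therefore bounded below by a multiple of the characteristic function of the jumps, in modulus. Under the alternative the ratio is integrable. Its integral is our statistic.

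Several tools are borrowed. Averaging an empirical characteristic function to detect an atom is due to Jin [13] in the setting of independent normal means. Carpentier and Verzelen [6] and Kotekal and Gao [14] developed Fourier estimators and lower bounds for that model with unknown variance; our lower bound, like that of [6], matches moments. Our decomposition theorem uses the classical theory of ridge functions [17] and a local form of Marcinkiewicz's argument, in the spirit of [9, 19]. The new ingredients are the cancellation of the remote past, the decomposition theorem itself and the resulting threshold.

Section 2 contains the assumptions, the test and the theorems. Section 3 gives examples and discusses the scope of the results. The proofs are in the appendices.

## 2. Assumptions, the test and the threshold.

We write $\nabla x_t=x_t-x_{t-1}$. Let $\mathcal M_n(K)$ be the set of vectors $(\mu_1,\dots,\mu_n)$ for which $\nabla\mu_t\ne0$ for at most $K$ indices $2\le t\le n$. Given integers $0\le K_n\le n-1$, put

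$$\rho_n=\frac{n-K_n}{n}\sqrt{\log n}.$$

We describe weak dependence by the coefficients of Wu [22]. Let $W_t=g(\eta_t,\eta_{t-1},\dots)$ with i.i.d. $\eta_t$, and let $W_j^*$ be obtained from $W_j$ by replacing $\eta_0$ with an independent copy. Set

$$\theta_j(W)=\|W_j-W_j^*\|_2,\qquad \Theta(W)=\sum_{j\ge0}\theta_j(W).$$

ASSUMPTION 2.1. The noise has the form $Y_t=g(\eta_t,\eta_{t-1},\dots)$, with $EY_0=0$, $0<EY_0^2<\infty$ and $\Theta(Y)<\infty$.

The autocovariances $\gamma_k$ of $Y$ then satisfy $\sum_k|\gamma_k|\le\Theta(Y)^2$. The assumption holds for causal linear processes with summable coefficients and for many nonlinear models.

ASSUMPTION 2.2. The process $Z_t=\sum_{j\ge0}a_j\varepsilon_{t-j}$ has i.i.d. innovations with mean 0 and variance 1. Moreover $a_j\to0$, and for some $0<d<1/2$, $c_1,c_2>0$ and $j_0$,

$$c_1j^{d-2}\le a_{j-1}-a_j\le c_2j^{d-2},\qquad j\ge j_0. \tag{2.1}$$

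We put $a_j=0$ for $j<0$. By (2.1), $a_j$ is of exact order $j^{d-1}$, and the autocovariances of $Z$ are of exact order $j^{2d-1}$. Every causal fractional ARIMA process with $0<d<1/2$ whose moving average polynomial does not vanish at 1 satisfies the assumption, possibly after a change of sign of the innovations.

The hypotheses are

$H_0$: $X_t=\mu_t+Y_t$, $1\le t\le n$, where $\mu\in\mathcal M_n(K_n)$ and $Y$ satisfies Assumption 2.1,

and

$H_A$: $X_t=\mu_0+Z_t$, $1\le t\le n$, where $\mu_0$ is constant and $Z$ satisfies Assumption 2.2.

A sequence of tests is *consistent* for given classes of noises and alternatives if

$$\sup_{\mu\in\mathcal M_n(K_n)}P_{\mu+Y}(\text{reject})\to0,\qquad P_{\mu_0+Z}(\text{reject})\to1$$

for each $Y$ and each $Z$ in these classes. The tests may depend on $K_n$, but not on $d$ or on the laws of $Y$ and $Z$. Because of the supremum, random level shifts that are independent of the noise are covered as well.

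THEOREM 2.1. *Let the noise range over all processes satisfying Assumption 2.1.*

(i) *Let the alternatives be all processes satisfying Assumption 2.2 and*

$$E\exp(|\varepsilon_0|^p)<\infty\quad\text{for some }p>1. \tag{2.2}$$

*Then a consistent sequence of tests exists if and only if $\rho_n\to\infty$.*

(ii) *Let the alternatives be all processes satisfying Assumption 2.2 with bounded innovations. Then a consistent sequence of tests exists even for $K_n=n-1$, that is, for a completely arbitrary mean.*

Theorem 2.1 is proved in Appendix E from the four theorems below.

We now define the statistic. For $s>0$ let

$$m=m(s)=\lceil s^{2/3}\rceil+1,\qquad w_k=\frac{\max\{0,\,1-|k/m-2|\}}{\sqrt m\,\log m}.$$

The weights $w_k$ vanish unless $m<k<3m$, and their sum is $\sqrt m/\log m$. Define

$$V_t(s)=\sum_kw_k\,(X_{t-k}-X_{t-k-m^2}).$$

With $n_0=\lceil\sqrt n\,\rceil$, put

$$\hat\varphi_n(s)=\frac1{n-n_0}\sum_{n_0<t\le n}e^{is\nabla X_t},\qquad \hat\psi_n(s)=\frac1{n-n_0}\sum_{n_0<t\le n}e^{is\nabla X_t+iV_t(s)}.$$

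The statistic is

$$T_n=\int_0^{n^{1/15}}\min\left\{1,\frac{|\hat\varphi_n(s)|}{|\hat\psi_n(s)|+n^{-1/4}}\right\}ds. \tag{2.3}$$

For large $n$ it involves only $X_1,\dots,X_n$. We denote by $\varphi(s)$ and $\psi(s)$ the expectations of $\hat\varphi_n(s)$ and $\hat\psi_n(s)$ when $X$ is replaced by its stationary part, $Y$ or $Z$.

ASSUMPTION 2.3. There is a constant $C_0$ such that, for every $U\ge1$, the noise $Y$ satisfies

$$|\varphi(s)|\ge e^{-C_0U^2}\quad\text{and}\quad|\psi(s)|\le C_0|\varphi(s)| \tag{2.4}$$

for all $s\in(0,U]$ outside a set of Lebesgue measure at most $C_0$.

We call a noise *regular* if it satisfies Assumptions 2.1 and 2.3. The first inequality in (2.4) says that the noise is not smoother than a Gaussian one. The second is a form of short memory. Both are verified for standard models in Section 3.

THEOREM 2.2. *Suppose that $Y$ is regular and $\rho_n\to\infty$. Then there is $c>0$ such that*

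$$\sup_{\mu\in\mathcal M_n(K_n)}P_{\mu+Y}(T_n\le c\rho_n)\to0.$$

THEOREM 2.3. *Suppose that $Z$ satisfies Assumption 2.2. Then $T_n=O_P(1)$ under $H_A$. This remains true if $X_t=\mu_t+Z_t$ and $\mu$ has at most $n(\log n)^{-2/d}$ changes.*

Theorems 2.2 and 2.3 are proved in Appendix B. The next theorem, proved in Appendix C, shows that no test tolerates more changes.

THEOREM 2.4. *Let $Z$ be a centered stationary Gaussian sequence whose spectral density is lower semicontinuous on the circle, with values in $(0,\infty]$. For every $B>0$ there are a Gaussian moving average $Y$ of finite order and random vectors*

$$\mu^{(n)}\in\mathcal M_n\big(n-Bn/\sqrt{\log n}\big),$$

*defined for large $n$ and independent of $Y$, such that the total variation distance between $(\mu_t^{(n)}+Y_t)_{1\le t\le n}$ and $(Z_t)_{1\le t\le n}$ tends to zero.*

COROLLARY 2.1. *Let the noise range over all regular processes, and the alternatives over all processes satisfying Assumption 2.2. If $\rho_n\to\infty$, the test that rejects when $T_n\le\sqrt{\rho_n}$ is consistent. Otherwise no consistent sequence of tests exists.*

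PROOF. The first claim follows from Theorems 2.2 and 2.3. If $\rho_n\not\to\infty$, then for some $B$ we have $K_n\ge n-Bn/\sqrt{\log n}$ along a subsequence. Apply Theorem 2.4 to a Gaussian fractional ARIMA$(0,d,0)$ process. The resulting noise is regular by Example 3.1. Along the subsequence, the power of any test against this process exceeds its maximal rejection probability under that noise by at most $o(1)$. □

To remove Assumption 2.3 we must know which processes can be split off a long memory process. Call a random vector $\xi$ a *component* of $\xi'$ if $\xi'$ has the law of $\xi+R$ for some $R$ independent of $\xi$. Cramér's theorem states that the components of a Gaussian vector are Gaussian. The following result, proved in Appendix D, reaches the same conclusion for short memory components of non-Gaussian processes.

THEOREM 2.5. *Let $Z$ satisfy Assumption 2.2 and (2.2). Let $Y$ be strictly stationary with $EY_0=0$ and $E(Y_1+\dots+Y_m)^2=o(m^{1+2d})$. Suppose that, for every $q$, the vector $(\nabla Y_1,\dots,\nabla Y_q)$ is a component of $(\nabla Z_1,\dots,\nabla Z_q)$. Then $\nabla Y$ is a Gaussian sequence. If $\varepsilon_0$ is bounded, then $\nabla Y=0$.*

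## 3. Discussion and examples.

Sums of independent regular noises are regular, because $\varphi$ and $\psi$ are multiplicative. The following examples can therefore be combined. From now on, $c$ and $C$ denote positive constants that may depend on the process but not on $n$, $s$, $m$ or $\mu$.

EXAMPLE 3.1. Suppose that $Y$ satisfies Assumption 2.1 and that $\nabla Y$ is Gaussian. The first inequality in (2.4) is clear. Write $V_0(s)=\sum_kv_kY_{-k}$, where $v_k=w_k-w_{k-m^2}$. Then

$$\log\frac{|\psi(s)|}{|\varphi(s)|}\le s\,|\mathrm{Cov}(\nabla Y_0,V_0(s))|=s\Big|\sum_k\gamma_k(v_k-v_{k+1})\Big|\le C,$$

since $s\le m^{3/2}$ and $|v_k-v_{k+1}|\le Cm^{-3/2}$. Thus $Y$ is regular.

EXAMPLE 3.2. Let $Y_t=\sum_{j\ge0}b_j\eta_{t-j}$ be nondegenerate, with centered i.i.d. innovations of finite variance and characteristic function $\varphi_\eta$. Suppose that $\sum|b_j|<\infty$ and $\sum j^3(\nabla b_j)^2<\infty$. This covers causal ARMA processes and coefficients such as $(j+1)^{-1-\delta}$, $\delta>0$. Since $V_0(s)$ does not involve $\eta_0,\dots,\eta_{-m}$,

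$$|\psi(s)|\le\prod_{j\le m}|\varphi_\eta(s\nabla b_j)|.$$

The remaining factors of $|\varphi(s)|$ have a product tending to 1 as $s\to\infty$, because $s^2\sum_{j>m}(\nabla b_j)^2\to0$. This gives the second inequality in (2.4).

The first inequality holds if $|\varphi_\eta(x)|\ge e^{-Cx^2}$ for all $x$. By the Lévy–Khintchine formula, this is true for every infinitely divisible law with finite variance, including the Laplace, Student and log-chi-square laws.

It also holds for bounded innovations. In that case $\varphi$ is entire and $\log|\varphi(z)|\le C|z|$. We use the minimum modulus theorem ([16], Chapter I, Theorem 11). If $f$ is entire, $f(0)=1$ and $0<\delta\le1$, then

$$\log|f(z)|\ge-\Big(2+\log\frac{3e}{2\delta}\Big)\max_{|\zeta|=2eU}\log|f(\zeta)|$$

for $|z|\le U$, outside discs whose radii sum to at most $4\delta U$. Taking $f=\varphi$ and $\delta=1/U$ gives the claim.

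EXAMPLE 3.3. Suppose that $Y$ satisfies Assumption 2.1, that $\theta_j(Y)$ decays geometrically, and that $|\varphi(s)|\ge cs^{-\kappa}$ for some $\kappa$ and all large $s$. The variable $E(\nabla Y_0\mid\eta_{-m},\dots,\eta_0)$ is independent of $V_0(s)$ and is within $Ce^{-cm}$ of $\nabla Y_0$ in $L^2$. Hence $|\psi(s)|\le|\varphi(s)|+Cse^{-cm}$, and $Y$ is regular.

This applies to $Y_t=r_t^2-Er_t^2$ in the GARCH(1,1) model

$$r_t=\sigma_t\eta_t,\qquad\sigma_t^2=\omega+\alpha r_{t-1}^2+\beta\sigma_{t-1}^2,$$

with standard normal $\eta_t$, $\omega>0$, $\alpha,\beta\ge0$ and $E(\alpha\eta_0^2+\beta)^2<1$. Geometric decay follows by iterating the recursion. To bound $\varphi$, condition on $\sigma_0^2=v$ and put $b=\omega+\beta v$. The conditional expectation of $e^{is\nabla Y_1}$ is

$$\int_0^\infty(2\pi vy)^{-1/2}e^{-y/(2v)-isy}\,[1-2is(b+\alpha y)]^{-1/2}\,dy.$$

In the quadrant $\operatorname{Re}y\ge0$, $\operatorname{Im}y\le0$, the bracket has imaginary part at most $-2sb$. We may therefore rotate the contour to $y=-ix/s$, $x>0$. This shows that $s$ times the integral is bounded by $1/(2\omega)$ in modulus and tends to $(4vb)^{-1/2}$. So $s\varphi(s)$ has a positive limit.

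EXAMPLE 3.4. Theorem 2.3 remains true if an independent i.i.d. sequence with finite variance is added to $Z$. Indeed, $\varphi$ and $\psi$ acquire a common factor, and $\psi$ acquires a further factor that tends to 1 because $\sum v_k^2\to0$. Lemma B.1 then holds with an extra factor 2, and the rest of the proof is unchanged. Applied to logarithms of squared returns, the test thus separates long memory stochastic volatility from short memory stochastic volatility with level shifts.

REMARK 3.1. The bound $K_n$ need not be known accurately. In the setting of Corollary 2.1, the rule that rejects when $T_n\le\log\log n$ is consistent for all $K_n\le n-n(\log n)^{-1/3}$. For the noise of a squared Gaussian GARCH(1,1) process, one can take $U=n^{1/15}$ in the proof of Theorem 2.2, and the same rule tolerates $K_n\le n-n^{0.94}$ changes.

REMARK 3.2. Some structure under the alternative is indispensable. Mark each integer independently with probability $\delta$, and let $t^-$ be the last marked integer not exceeding $t$. Let $Z$ be a Gaussian fractional ARIMA process and $\eta$ a Gaussian white noise, with the marks, $Z$ and $\eta$ independent. The process $\eta_t+Z_{t^-}$ is stationary, and its autocovariances are asymptotic to those of $Z$, since $t-t^-$ has geometric tails. It is also white noise plus an independent step function with about $\delta n$ changes. Hence no positive fraction of changes can be tolerated against all processes with slowly decaying covariances.

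The theorems describe what is possible asymptotically, and we make no claim about performance in small samples. The test behind Theorem 2.1 contains a sequence obtained by compactness, whereas the test in Corollary 2.1 is explicit. Both use the strict stationarity of the noise. We do not treat the problem in which changes are dense under the alternative as well.

## APPENDIX A

**Concentration of empirical characteristic functions.**

LEMMA A.1. *Let $W_t=g(\eta_t,\eta_{t-1},\dots)$, and let $c_t$ be complex constants with $|c_t|\le1$. Then*

$$\Big\|\sum_{t=1}^Nc_t\,(e^{iW_t}-Ee^{iW_0})\Big\|_2\le\sqrt N\,\Theta(W).$$

PROOF. Let $P_k=E(\cdot\mid\eta_j,j\le k)-E(\cdot\mid\eta_j,j<k)$. Then $e^{iW_t}-Ee^{iW_0}=\sum_{j\ge0}P_{t-j}e^{iW_t}$. By Jensen's inequality,

$$\|P_{t-j}e^{iW_t}\|_2\le\|e^{iW_j}-e^{iW_j^*}\|_2\le\theta_j(W).$$

For fixed $j$, the terms with different $t$ are orthogonal. Summing over $j$ gives the bound. □

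We have $\Theta(\nabla Y)\le2\Theta(Y)$ under Assumption 2.1, and $\Theta(\nabla Z)=\sqrt2\sum|\nabla a_j|<\infty$ under Assumption 2.2. Consequently,

$$\Theta(W)\le C\sum_k|u_k|\quad\text{if }W_t=\sum_{k\ge0}u_k\nabla Y_{t-k}\text{ or }W_t=\sum_{k\ge0}u_k\nabla Z_{t-k}. \tag{A.1}$$

Let $\bar T_n$ be defined by (2.3), with $\hat\varphi_n$ and $\hat\psi_n$ replaced by their expectations.

LEMMA A.2. *If $X=\mu+Y$ or $X=\mu+Z$, then $E|T_n-\bar T_n|\le Cn^{-1/20}$ uniformly in $\mu\in\mathbb R^n$.*

PROOF. The variable $s\nabla X_t+V_t(s)$ is a combination of increments whose coefficients have absolute sum at most $s+m^{5/2}/\log m\le C(1+s^2)$. The mean contributes only deterministic factors of modulus one. By Lemma A.1 and (A.1),

$$E|\hat\varphi_n(s)-E\hat\varphi_n(s)|+E|\hat\psi_n(s)-E\hat\psi_n(s)|\le C(1+s^2)n^{-1/2}.$$

The function $\min\{1,x/(y+n^{-1/4})\}$ is Lipschitz with constant $n^{1/4}$ in each of $x,y\ge0$. Integration over $s$ gives the bound $Cn^{1/4-1/2+1/5}$. □

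## APPENDIX B

**Proofs of Theorems 2.2 and 2.3.** By Lemma A.2, it is enough to bound $\bar T_n$.

PROOF OF THEOREM 2.2. Put

$$\chi_n(s)=\frac1{n-n_0}\sum_{n_0<t\le n}e^{is\nabla\mu_t}.$$

By stationarity, $E\hat\varphi_n=\varphi\chi_n$ and $|E\hat\psi_n|\le|\psi|$. Take $U=(\log n/(4C_0))^{1/2}$, so that $e^{-C_0U^2}=n^{-1/4}$. Wherever (2.4) holds, the integrand of $\bar T_n$ is at least $|\chi_n(s)|/(C_0+1)$. Hence, for large $n$,

$$(C_0+1)\bar T_n\ge\int_0^U|\chi_n(s)|\,ds-C_0.$$

The integral $\int_0^U(1-s/U)\cos(sx)\,ds$ equals $(1-\cos Ux)/(Ux^2)\ge0$ for $x\neq0$, and $U/2$ for $x=0$. At least $n-n_0-K_n$ of the increments in $\chi_n$ vanish. Therefore

$$\int_0^U|\chi_n(s)|\,ds\ge\int_0^U\Big(1-\frac sU\Big)\operatorname{Re}\chi_n(s)\,ds\ge\frac U2\cdot\frac{n-n_0-K_n}{n}=\frac{\rho_n}{4\sqrt{C_0}}-o(1).$$

Since $\rho_n\to\infty$, we obtain $\bar T_n\ge2c\rho_n$ for large $n$, uniformly in $\mu$. □

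The next lemma expresses the cancellation of the remote past.

LEMMA B.1. *Under Assumption 2.2 there is $s_0$ such that $|\varphi(s)|\le e^{-s^d}|\psi(s)|$ for $s\ge s_0$.*

PROOF. Let $\varphi_\varepsilon$ be the characteristic function of $\varepsilon_0$, and put

$$z=\frac1{\log m},\qquad x_j=s\nabla a_j,\qquad\beta_j=\sum_kw_ka_{j-k},\qquad\alpha_j=\beta_j-\beta_{j-m^2}.$$

Then

$$\varphi(s)=\prod_{j\ge0}\varphi_\varepsilon(x_j),\qquad\psi(s)=\prod_{j\ge0}\varphi_\varepsilon(x_j+\alpha_j).$$

We have $\alpha_j=\beta_j=0$ for $j\le m$, so the factors with $j\le m$ agree.

Let $s$ be large. Then $s$ is of exact order $m^{3/2}$, and (2.1) gives

$$cm^{3/2}j^{d-2}\le-x_j\le Cm^{3/2}j^{d-2},\qquad j>m. \tag{B.1}$$

Recall that $0\le w_k\le zm^{-1/2}$, that $\sum w_k=zm^{1/2}$, and that $a_j$ is positive and of exact order $j^{d-1}$ for $j\ge j_0$. It follows that

$$-Czm^{-1/2}\le\beta_j\le Czm^{d-1/2}\quad\text{for all }j, \tag{B.2}$$

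$$\beta_j\ge czm^{d-1/2}\quad\text{for }4m\le j\le5m, \tag{B.3}$$

and $|\beta_j|\le Czm^{1/2}j^{d-1}$ for $j>6m$. In particular,

$$\sum_j\alpha_j^2\le4\sum_j\beta_j^2\le Cz^2m^{2d}. \tag{B.4}$$

The function $\Lambda=-\log|\varphi_\varepsilon|$ is twice continuously differentiable near zero, with $\Lambda'(0)=0$ and $\Lambda''(0)=1$. By (B.1) and (B.2), $|x_j|+|\alpha_j|\le Cm^{d-1/2}\to0$ uniformly in $j>m$. We may thus assume that $1/2\le\Lambda''\le2$ on the relevant interval. Then $\lambda_j=-\Lambda'(x_j)$ lies between $|x_j|/2$ and $2|x_j|$, and Taylor's formula gives

$$D:=\sum_{j>m}[\Lambda(x_j)-\Lambda(x_j+\alpha_j)]\ge\sum_{j>m}\lambda_j\beta_j-\sum_{j>m^2}\lambda_j\beta_{j-m^2}-\sum_j\alpha_j^2.$$

In the first sum on the right, the terms with $4m\le j\le5m$ contribute at least $czm^{2d}$, by (B.1) and (B.3). The other terms contribute at least

$$-Czm^{-1/2}\sum_{j>m}|x_j|\ge-Czm^d.$$

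The second sum is at most

$$Czm^{d-1/2}\sum_{j>m^2}|x_j|\le Czm^{3d-1}\le Czm^d.$$

Together with (B.4), this yields

$$D\ge czm^{2d}-Czm^d-Cz^2m^{2d}.$$

Since $z=1/\log m\to0$ and $m^{2d}\ge s^{4d/3}$, we have $D\ge s^d$ for large $s$. Finally, $|\varphi(s)|=e^{-D}|\psi(s)|$. □

PROOF OF THEOREM 2.3. We always have $|E\hat\varphi_n|\le|\varphi|$. Put $S_n=(\log n)^{1/d}$.

For $s>S_n$, Lemma B.1 gives $|\varphi(s)|\le1/n$. This range contributes at most $n^{1/15-3/4}$ to $\bar T_n$.

For $s\le S_n$, the variable $s\nabla X_t+V_t(s)$ involves a window of length $O((\log n)^{4/(3d)})$. The mean is constant on all but $o(n)$ of these windows, and there it does not affect the variable. Hence $|E\hat\psi_n(s)|\ge|\psi(s)|/2$ for large $n$. By Lemma B.1,

$$\bar T_n\le s_0+2\int_0^\infty e^{-s^d}\,ds+o(1).\qquad\square$$

## APPENDIX C

**Proof of Theorem 2.4.** We replace normal variables by discrete ones that have many of the same moments and an atom at a prescribed point. Let $h_k$ be the orthonormal Hermite polynomials for the standard normal law. The construction in the next lemma is classical; see [1].

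LEMMA C.1. *Let $N\ge1$ and $h_N(x)\ne0$. There is a probability measure $\nu_x$, measurable in $x$, whose moments up to order $2N$ are standard normal and for which*

$$\nu_x(\{x\})\ge\frac{e^{-1-x^2/2}}{\sqrt{N+1}}. \tag{C.1}$$

*If $W'$ and $W$ are standard normal, $W^*$ has law $\nu_x$, and the three are independent, then for every $\kappa>0$,*

$$d_{TV}(W'+\kappa W^*,\,W'+\kappa W)\le\kappa^{2N}. \tag{C.2}$$

PROOF. Let $J$ be the symmetric tridiagonal matrix indexed by $0,\dots,N$ with $J_{k-1,k}=\sqrt k$. Let its diagonal be zero, except for

$$J_{NN}=\sqrt{N+1}\,h_{N+1}(x)/h_N(x).$$

Define $\nu_x$ as the spectral measure of $J$ at the first coordinate vector. For $k\le2N$, the moment $(J^k)_{00}$ does not involve $J_{NN}$. It equals the corresponding entry for the infinite Jacobi matrix of the Hermite polynomials, which is the $k$th normal moment.

By the recurrence $xh_k=\sqrt{k+1}\,h_{k+1}+\sqrt k\,h_{k-1}$, the vector $(h_0(x),\dots,h_N(x))$ is an eigenvector of $J$ with eigenvalue $x$. Thus $\nu_x(\{x\})\ge1/\sum_{k\le N}h_k(x)^2$. Mehler's formula with $r=N/(N+1)$ gives

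$$\sum_{k\le N}h_k(x)^2\le e\sum_{k\ge0}r^kh_k(x)^2=\frac{e}{\sqrt{1-r^2}}\exp\Big(\frac{rx^2}{1+r}\Big)\le e\sqrt{N+1}\,e^{x^2/2}.$$

This proves (C.1).

Let $\phi$ be the standard normal density. Since $\|\phi^{(2N)}\|_1\le\sqrt{(2N)!}$, Taylor's formula gives

$$\Big\|\phi(\cdot-\kappa y)-\sum_{k<2N}\frac{(-\kappa y)^k}{k!}\phi^{(k)}\Big\|_1\le\frac{(\kappa y)^{2N}}{\sqrt{(2N)!}}.$$

Integrate in $y$ with respect to $\nu_x$ and with respect to the normal law. The Taylor polynomials have equal integrals, and both laws have $2N$th moment $(2N-1)!!\le\sqrt{(2N)!}$. The two densities in (C.2) therefore differ by at most $2\kappa^{2N}$ in $L^1$. □

PROOF OF THEOREM 2.4. Normalize the spectral density $f$ so that standard white noise has density 1. Choose $\sigma>0$ with $f\ge3\sigma^2$. Choose $0<\kappa<1$ with $\sqrt{\log(1/\kappa)}>10B$, and put $\tau=\kappa\sigma$.

The function $f-\sigma^2-\tau^2$ is lower semicontinuous and at least $\sigma^2$. It is therefore an increasing limit of positive continuous even functions. By uniform approximation of one of these, there is a positive even trigonometric polynomial $p\le f-\sigma^2-\tau^2$ such that a process $R$ with spectral density $f-\sigma^2-\tau^2-p$ has variance at most $\tau^2/4$. In distribution,

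$$Z=Y'+\sigma W'+R+\tau W,$$

where the four sequences are independent and Gaussian, $Y'$ has spectral density $p$, and $W,W'$ are standard white noises. By the Fejér–Riesz theorem, $Y=Y'+\sigma W'$ is a moving average of finite order.

Let $N=\lceil\log n/\log(1/\kappa)\rceil$. For odd $t$, put $W_t^*=W_t$. For even $t$, put $x_t=W_{t-1}-\nabla R_t/\tau$. This is a normal variable with variance in $[1,2]$, so $h_N(x_t)\ne0$ almost surely. Given $R$ and the odd coordinates of $W$, draw the even coordinates $W_t^*$ independently from $\nu_{x_t}$, and independently of $(Y',W')$. Define

$$\mu_t=R_t+\tau W_t^*.$$

Condition on $R$, on $Y'$ and on the odd coordinates of $W$ and $W'$. The odd coordinates of $\mu+Y$ and $Z$ then coincide, and within each sequence the even coordinates are independent. By (C.2), the total variation distance between the two samples is at most $n\kappa^{2N}\le1/n$.

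For even $t$, we have $\mu_t=\mu_{t-1}$ whenever $W_t^*=x_t$. The Gaussian sequence $(x_{2i})$ is stationary with covariances tending to zero, so it is ergodic. Also $Ee^{-x_t^2/2}\ge3^{-1/2}$. By (C.1), the conditional expected number of even $t\le n$ with $W_t^*=x_t$ is almost surely at least

$$(1+o(1))\frac{n}{2e\sqrt{3(N+1)}}.$$

Its conditional variance is at most $n$, and $2e\sqrt3<10$. With probability tending to one, there are therefore at least $n/(10\sqrt N)\ge Bn/\sqrt{\log n}$ indices with $\nabla\mu_t=0$. Let $\mu^{(n)}=\mu$ on this event and $\mu^{(n)}=0$ otherwise. □

## APPENDIX D

**Proof of Theorem 2.5.** We show that the moment generating function of $\nabla Y$ has no zeros. A single zero would be reproduced at every time by stationarity, and short memory does not allow that many zeros.

For finitely supported complex sequences $u$, put

$$F_Z(u)=E\exp\Big(\sum_tu_t\nabla Z_t\Big),\qquad F_Y(u)=E\exp\Big(\sum_tu_t\nabla Y_t\Big).$$

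By (2.2), $M(z)=Ee^{z\varepsilon_0}$ is entire, and $\log M(x)\le C(x^2+|x|^r)$ for real $x$, where $r=\max\{2,p/(p-1)\}$. We have

$$F_Z(u)=\prod_{j\in\mathbb Z}M(L_j(u)),\qquad L_j(u)=\sum_tu_t\nabla a_{t-j}. \tag{D.1}$$

Since $\sum_j|L_j(u)|\le C\sum_t|u_t|$, the function $F_Z$ is entire of finite order on $\mathbb C^I$ for each finite interval $I$.

By hypothesis and stationarity, $F_Z=F_YF_R$ on $\mathbb R^I$, where $F_R$ is the moment generating function of a centered vector. Both factors are at least 1 by Jensen's inequality, so both are bounded by $F_Z$. They are therefore entire, the factorization holds on $\mathbb C^I$, and

$$|F_Y(u)|\le F_Y(\operatorname{Re}u)\le F_Z(\operatorname{Re}u). \tag{D.2}$$

LEMMA D.1. *If $F_Y$ has a zero, then there is $\zeta\ne0$ such that $F_Y(u)=0$ whenever $L_j(u)=\zeta$ for some $j\in\mathbb Z$.*

PROOF. Let $F_Y(u^0)=0$. Since $L_j(u^0)\to0$ as $|j|\to\infty$ and $M(0)=1$, only finitely many pairs $(j,\zeta)$ satisfy $L_j(u^0)=\zeta$ and $M(\zeta)=0$.

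Let $I$ contain the support of $u^0$. By (D.1), near $u^0$ in $\mathbb C^I$ the function $F_Z$ is a nonvanishing function times a product of powers of the corresponding affine functions $L_j-\zeta$. These are prime elements in the ring of holomorphic germs at $u^0$, which has unique factorization. As $F_Y$ divides $F_Z$ and vanishes at $u^0$, it is divisible by one of them. By the identity theorem, $F_Y$ vanishes on the whole hyperplane $\{L_j=\zeta\}$ in $\mathbb C^I$.

One of the finitely many pairs serves for $I=[-q,q]$ with arbitrarily large $q$. It then serves for all finitely supported $u$. Translating $u$ leaves $F_Y$ unchanged and shifts the index $j$, which proves the lemma. □

LEMMA D.2. *The function $F_Y$ has no zeros.*

PROOF. Suppose otherwise, and take $\zeta$ from Lemma D.1. Choose the real sequence $u^{(m)}$ so that, for every sequence $y$,

$$\sum_tu_t^{(m)}\nabla y_t=m^{-d}\Big(\sum_{t=1}^my_t-\sum_{t=m+1}^{2m}y_t\Big).$$

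Put $f_m(z)=F_Y(zu^{(m)})$ and $\ell_j=L_j(u^{(m)})$. Then $\ell_j=m^{-d}(A_j-A_{j-m})$, where $A_j=\sum_{t=1}^ma_{t-j}$. The bound $|a_j|\le C(1+j)^{d-1}$ gives

$$\max_j|\ell_j|\le C,\qquad\sum_j\ell_j^2\le Cm. \tag{D.3}$$

For $m<j\le3m/2$ we have $\ell_j=-m^{-d}\sum_{i=0}^{2m-j}a_i$. For large $m$, these numbers are distinct and bounded away from zero. By Lemma D.1, $f_m$ vanishes at the points $\zeta/\ell_j$. Hence there is a radius $b$, independent of $m$, such that

$$f_m\text{ has at least }\lfloor m/2\rfloor\text{ zeros in }|z|\le b. \tag{D.4}$$

The function $M$ is positive on the real axis. By (D.1) and (D.3), there is $\delta>0$ such that no $f_m$ vanishes in the rectangle

$$\Omega=\{z:|\operatorname{Re}z|<3b,\ |\operatorname{Im}z|<\delta\}.$$

Define $g_m=m^{-1}\log f_m$ on $\Omega$, with $g_m(0)=0$. By (D.2) and (D.3),

$$\operatorname{Re}g_m(z)\le g_m(\operatorname{Re}z)\le\frac1m\sum_j\log M(\ell_j\operatorname{Re}z)\le C.$$

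Thus $\{g_m\}$ is a normal family. Moreover, $g_m'(0)=0$ and

$$0\le g_m''(0)\le4m^{-1-2d}E(Y_1+\dots+Y_m)^2\to0.$$

Any subsequential limit $g$ is therefore real on the real axis, vanishes to order at least three at zero, and satisfies $\operatorname{Re}g(z)\le g(\operatorname{Re}z)$.

Suppose that $g(z)=\beta z^k+O(z^{k+1})$ with real $\beta\ne0$ and $k\ge3$. Letting $z\to0$ along rays, we get

$$\beta\cos k\vartheta\le\beta\cos^k\vartheta\quad\text{for all }\vartheta.$$

This fails at $\vartheta=2\pi/k$ if $\beta>0$, and at $\vartheta=\pi/k$ if $\beta<0$. Hence $g\equiv0$, and $g_m\to0$ locally uniformly in $\Omega$.

Jensen's formula, (D.4) and (D.2) now give

$$\lfloor m/2\rfloor\log2\le\max_{|z|=2b}\log|f_m(z)|\le m\max_{-2b\le x\le2b}g_m(x)=o(m),$$

a contradiction. □

PROOF OF THEOREM 2.5. For real $u$, the function $z\mapsto F_Y(zu)$ is entire, of finite order by (D.2), and has no zeros. By Hadamard's theorem it is the exponential of a polynomial. Marcinkiewicz's theorem states that a moment generating function of this form belongs to a normal law, possibly degenerate; see [17]. Thus $\nabla Y$ is Gaussian.

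If $\varepsilon_0$ is bounded, so is $\nabla Z_0$. Then (D.2) gives $\log Ee^{x\nabla Y_0}\le C|x|$ for real $x$, so $\nabla Y_0$ has variance zero. □

## APPENDIX E

**Proof of Theorem 2.1.** The necessity of $\rho_n\to\infty$ in part (i) was shown in the proof of Corollary 2.1, since the Gaussian alternative used there satisfies (2.2). For sufficiency we combine $T_n$ with a goodness-of-fit test that handles all noises with non-Gaussian increments.

Consider families $\Phi=(\Phi^{(q)})_{q\ge1}$, where $\Phi^{(q)}$ is a characteristic function on $\mathbb R^q$. Products are taken for each $q$ separately. We use the distance

$$\|\Phi-\Phi'\|=\sum_{q\ge1}2^{-q}E|\Phi^{(q)}(G_q)-\Phi'^{(q)}(G_q)|,$$

where $G_q$ is standard normal in $\mathbb R^q$. For a stationary sequence $Y$, let $\Phi_Y$ be the family of characteristic functions of $(\nabla Y_1,\dots,\nabla Y_q)$. Weak convergence for each $q$ implies convergence in this distance.

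We also use the tightness argument from Lévy's continuity theorem, in the following form. If characteristic functions converge in measure, near the origin, to a function that is continuous and equal to 1 at the origin, then the corresponding laws are tight. In particular, the set $\mathcal N$ of families consisting of centered Gaussian characteristic functions, possibly degenerate, is closed.

Let $\mathcal A_k$ be the set of all $\Phi_Z$ such that $Z$ satisfies Assumption 2.2 with $c_1=1/k$, $c_2=j_0=k$, and

$$\frac1k\le d\le\frac12-\frac1k,\qquad\sup_j|a_j|\le k,\qquad E\exp(|\varepsilon_0|^{1+1/k})\le k.$$

Every alternative in part (i) belongs to $\mathcal A_k$ for all large $k$. The parameters $d$, $(a_j)$ and the law of $\varepsilon_0$ range over a compact set, for coordinatewise and weak convergence. Since $\sum_{j>J}(\nabla a_j)^2\to0$ uniformly on this set, $\Phi_Z$ depends continuously on the parameters. Hence $\mathcal A_k$ is compact.

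LEMMA E.1. *For each $k$ there is $\delta_k>0$ with the following property. Let $Y$ be stationary and centered, with $E(Y_1+\dots+Y_m)^2\le km$ for all $m$ and $\operatorname{dist}(\Phi_Y,\mathcal N)\ge1/k$. Then*

$$\operatorname{dist}(\Phi_Y\chi,\mathcal A_k)\ge\delta_k$$

*for every family $\chi$ of characteristic functions.*

PROOF. Otherwise there are such processes $Y^{(i)}$, families $\chi_i$ and, by compactness, $\Phi_Z\in\mathcal A_k$ with $\|\Phi_{Y^{(i)}}\chi_i-\Phi_Z\|\to0$. Along a subsequence, $Y^{(i)}$ converges in distribution to a stationary process $Y$. It is centered by uniform integrability and satisfies the same variance bounds by Fatou's lemma. Also $\operatorname{dist}(\Phi_Y,\mathcal N)\ge1/k$.

Fix $q$. Near the origin, $\chi_i^{(q)}$ converges in measure to $\Phi_Z^{(q)}/\Phi_Y^{(q)}$, so the corresponding laws are tight. Passing to a further subsequence gives $\Phi_Z^{(q)}=\Phi_Y^{(q)}\chi^{(q)}$ for some characteristic function $\chi^{(q)}$. Theorem 2.5 now implies $\Phi_Y\in\mathcal N$, a contradiction. □

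PROOF OF THEOREM 2.1. For $q\le n/2$, let $\hat\Phi_n^{(q)}$ be the empirical characteristic function of the vectors $(\nabla X_{t+1},\dots,\nabla X_{t+q})$, $1\le t\le n-q$. Put $\hat\Phi_n^{(q)}=1$ for larger $q$. Let $\chi_{n,\mu}$ be the same family computed from $\mu$. Lemma A.1 and (A.1) give

$$E\|\hat\Phi_n-\Phi_Y\chi_{n,\mu}\|\le Cn^{-1/2}\ \text{ under }H_0,\qquad E\|\hat\Phi_n-\Phi_Z\|\le Cn^{-1/2}\ \text{ under }H_A. \tag{E.1}$$

The first bound is uniform in $\mu\in\mathbb R^n$.

Choose $k_n\to\infty$ so slowly that $\delta_{k_n}\ge2n^{-1/4}$ for large $n$. This choice does not depend on the law of the data. Reject $H_0$ if

$$\operatorname{dist}(\hat\Phi_n,\mathcal A_{k_n})\le n^{-1/4}\quad\text{and}\quad T_n\le\sqrt{\rho_n}. \tag{E.2}$$

Under $H_A$, both inequalities hold with probability tending to one, by (E.1) and Theorem 2.3.

Under $H_0$ there are two cases. If $\nabla Y$ is Gaussian, then $Y$ is regular by Example 3.1. By Theorem 2.2, the probability of the second inequality in (E.2) tends to zero uniformly over $\mathcal M_n(K_n)$.

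If $\nabla Y$ is not Gaussian, then $\operatorname{dist}(\Phi_Y,\mathcal N)>0$. Since $E(Y_1+\dots+Y_m)^2\le\Theta(Y)^2m$, Lemma E.1 applies to $Y$ with $k=k_n$ for all large $n$. The first inequality in (E.2) then forces $\|\hat\Phi_n-\Phi_Y\chi_{n,\mu}\|\ge n^{-1/4}$. By (E.1), this has probability $O(n^{-1/4})$, uniformly in $\mu$. This proves part (i).

For part (ii), add the condition $|\varepsilon_0|\le k$ to the definition of $\mathcal A_k$, and replace $\mathcal N$ by the single family that is identically 1. Lemma E.1 remains valid by the last assertion of Theorem 2.5. Reject when the first inequality in (E.2) holds. The power tends to one by (E.1).

A noise satisfying Assumption 2.1 has positive variance and summable autocovariances, so $\nabla Y\ne0$. The argument of the non-Gaussian case therefore applies to every such noise, uniformly over all $\mu\in\mathbb R^n$. □

## REFERENCES

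[1] Akhiezer, N. I. (1965). *The Classical Moment Problem and Some Related Questions in Analysis*. Oliver and Boyd, Edinburgh.

[2] Baek, C. and Pipiras, V. (2012). Statistical tests for a single change in mean against long-range dependence. *J. Time Ser. Anal.* **33** 131–151.

[3] Baek, C. and Pipiras, V. (2014). On distinguishing multiple changes in mean and long-range dependence using local Whittle estimation. *Electron. J. Stat.* **8** 931–964.

[4] Berkes, I., Horváth, L., Kokoszka, P. and Shao, Q.-M. (2006). On discriminating between long-range dependence and changes in mean. *Ann. Statist.* **34** 1140–1165.

[5] Bhattacharya, R. N., Gupta, V. K. and Waymire, E. (1983). The Hurst effect under trends. *J. Appl. Probab.* **20** 649–662.

[6] Carpentier, A. and Verzelen, N. (2019). Adaptive estimation of the sparsity in the Gaussian vector model. *Ann. Statist.* **47** 93–126.

[7] Characiejus, V., Kokoszka, P. and Meng, X. (2024). Estimation of the long-run variance of nonlinear time series with an application to change point analysis. arXiv:2404.02643.

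[8] Diebold, F. X. and Inoue, A. (2001). Long memory and regime switching. *J. Econometrics* **105** 131–159.

[9] Eremenko, A. and Fryntov, A. (2021). Stability in the Marcinkiewicz theorem. arXiv:2106.14078.

[10] Gerstenberger, C. (2018). Robust discrimination between long-range dependence and a change in mean. arXiv:1804.01268.

[11] Hou, J. and Perron, P. (2014). Modified local Whittle estimator for long memory processes in the presence of low frequency (and other) contaminations. *J. Econometrics* **182** 309–328.

[12] Iacone, F., Nielsen, M. Ø. and Taylor, A. M. R. (2022). Semiparametric tests for the order of integration in the possible presence of level breaks. *J. Bus. Econom. Statist.* **40** 880–896.

[13] Jin, J. (2008). Proportion of non-zero normal means: Universal oracle equivalences and uniformly consistent estimators. *J. R. Stat. Soc. Ser. B* **70** 461–493.

[14] Kotekal, S. and Gao, C. (2024). Optimal estimation of the null distribution in large-scale inference. arXiv:2401.06350.

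[15] Künsch, H. (1986). Discrimination between monotonic trends and long-range dependence. *J. Appl. Probab.* **23** 1025–1030.

[16] Levin, B. Ja. (1980). *Distribution of Zeros of Entire Functions*, revised ed. Amer. Math. Soc., Providence, RI.

[17] Linnik, Ju. V. and Ostrovskii, I. V. (1977). *Decomposition of Random Variables and Vectors*. Amer. Math. Soc., Providence, RI.

[18] McCloskey, A. and Perron, P. (2013). Memory parameter estimation in the presence of level shifts and deterministic trends. *Econometric Theory* **29** 1196–1237.

[19] Michelen, M. and Sahasrabudhe, J. (2019). Central limit theorems and the geometry of polynomials. arXiv:1908.09020.

[20] Mikosch, T. and Stărică, C. (2004). Nonstationarities in financial time series, the long-range dependence, and the IGARCH effects. *Rev. Econom. Statist.* **86** 378–390.

[21] Qu, Z. (2011). A test against spurious long memory. *J. Bus. Econom. Statist.* **29** 423–438.

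[22] Wu, W. B. (2005). Nonlinear system theory: Another look at dependence. *Proc. Natl. Acad. Sci. USA* **102** 14150–14154.

[23] Yau, C. Y. and Davis, R. A. (2012). Likelihood inference for discriminating between long-memory and change-point models. *J. Time Ser. Anal.* **33** 649–664.
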